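\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PG}{\mathrm{PG}}

\title{Ramsey-Tur\'an densities below the inverse Ramsey number:\\ new upper bounds and a construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Q(t,n)$ be the least independence number of an $n$-vertex $K_t$-free graph. For independence number $o(\Q(4,n))$, the Ramsey-Tur\'an densities of $K_8$ and $K_{12}$ were known to lie in $[0,3/16]$ and $[1/4,4/13]$. Balogh, Chen, McCourt and Murley conjectured that both upper bounds are tight. We disprove these conjectures and improve all four bounds: the densities lie in $[1/8,99/536]$ and $[2/7,134/437]$.

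The upper bounds come from an embedding lemma that finds a $K_t$ with a large common neighborhood below the density $1-1/t$, and they extend to all $t\geq4$. The lower bounds come from an analogue of the Bollob\'as-Erd\H os graph with independence number $o(n^{1/3})$.
\end{abstract}

\section{Introduction}

\subsection{History}

For a graph $H$ and a function $f$, let $\RT(n,H,f(n))$ be the largest size of an $H$-free graph $G$ on $n$ vertices with $\alpha(G)\leq f(n)$. We write $\rho\tau(H,f)$ for the limit of $\RT(n,H,f(n))/n^2$, and put $\rho\tau(H,o(f))\coloneqq\lim_{\delta\to0}\rho\tau(H,\delta f)$. As usual, an upper bound on $\rho\tau$ refers to the upper limit in $n$, and a lower bound to the lower limit.

Erd\H os and S\'os~\cite{ES} found $\rho\tau(K_s,o(n))$ for odd $s$. The equality $\rho\tau(K_4,o(n))=1/8$ combines an upper bound of Szemer\'edi~\cite{Sz} with a geometric construction of Bollob\'as and Erd\H os~\cite{BE}. The other even cliques were settled by Erd\H os, Hajnal, S\'os and Szemer\'edi~\cite{EHSS}.

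For smaller $f$, the density changes near the \emph{inverse Ramsey numbers} $\Q(t,n)$, where $\Q(t,n)$ is the least independence number of a $K_t$-free graph on $n$ vertices. Logarithms are to base $2$, and we put
\[
A_t(n)\coloneqq n^{\frac1{t-1}}(\log n)^{\frac{t-2}{t-1}}.
\]
Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved $\Q(t,n)=\Omega(A_t(n))$. This is the right order for $t=3$ by Kim~\cite{Kim}, and for $t=4$ by a recent theorem of K.~Chen~\cite{Chen}, which sharpens a result of Mattheus and Verstra\"ete~\cite{MV}. Brada\v c~\cite{Bradac} showed that it is tight up to a power of $\log n$ for every $t$.

The following bounds concern independence numbers just below $\Q(t,n)$. Here $g(n)\coloneqq ne^{-\omega(n)\sqrt{\log n}}$, where $\omega(n)\to\infty$.

\medskip
\noindent\begin{tabular}{p{25mm}p{66mm}l}
$\bullet$ \textbf{$K_6$-free:} & \cite{EHSSS}: $\rho\tau(K_6,o(\Q(3,n)))\leq1/6$; & \cite{Sudakov}: $\rho\tau(K_6,\Q(3,g(n)))=0$.\\[1mm]
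$\bullet$ \textbf{$K_8$-free:} & \cite{BHS}: $\rho\tau(K_8,o(\Q(4,n)))\leq3/16$; & \cite{Sudakov}: $\rho\tau(K_8,\Q(4,g(n)))=0$.\\[1mm]
$\bullet$ \textbf{$K_9$-free:} & \cite{BCMM}: $\rho\tau(K_9,o(\Q(3,n)))\leq3/10$. &\\[1mm]
$\bullet$ \textbf{$K_{12}$-free:} & \cite{BCMM}: $\rho\tau(K_{12},o(\Q(4,n)))\leq4/13$. &
\end{tabular}
\medskip

The four upper bounds use the same threshold. If a regular pair has density above $1-1/t$, then any $t$ typical vertices on one side have linearly many common neighbors on the other. Balogh, Chen, McCourt and Murley~\cite{BCMM} conjectured that all four bounds are tight, and they asked for analogues of the Bollob\'as-Erd\H os graph in this range. For $K_8$ and $K_{12}$ the known lower bounds were $0$ and $1/4$, the latter coming from the join of two $K_5$-free Ramsey graphs.

\subsection{Main Results}

We show that the conjectures for $K_8$ and $K_{12}$ are false, and that the old lower bounds are not tight either.

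\begin{theorem}\label{main}
We have
\[
\frac18\leq\rho\tau(K_8,o(\Q(4,n)))\leq\frac{99}{536}<\frac3{16}
\quad\text{and}\quad
\frac27\leq\rho\tau(K_{12},o(\Q(4,n)))\leq\frac{134}{437}<\frac4{13}.
\]
\end{theorem}

For the upper bounds we replace $1-1/t$ by a smaller threshold $1-1/a_t$. For an integer $j\geq1$ and $0<x<1$, let
\[
\phi_j(x)\coloneqq\frac{(1-x)\bigl(1-(1-x)^j\bigr)}{1+jx(1-x^2)}.
\]
Define two sequences by $a_3\coloneqq3$, $a'_2\coloneqq2$ and
\[
a_t\coloneqq a_{t-1}+1-\max_{1\leq j\leq t-3}\phi_j(1/a_{t-1}),\qquad
a'_t\coloneqq a'_{t-1}+1-\max_{1\leq j\leq t-2}\phi_j(1/a'_{t-1}).
\]
For example, $a_4=134/35$ and $a'_3=31/11$. The numerator of $\phi_j(x)$ is at most $\min\{1,jx(1-x)\}$, so $0<\phi_j<1/2$. Hence every term after the first, in either sequence, lies strictly between $(t+2)/2$ and $t$. Taking $j=\lfloor a_{t-1}\rfloor-2$ gives $a_t\leq\bigl(\frac{1+1/e}{2}+o(1)\bigr)t$, so $a_t<0.69t$ for large $t$.

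\begin{theorem}\label{upper}
Let $t\geq4$ and $s=kt-r$, where $k\geq2$ and $0\leq r<t$. Then
\[
\rho\tau(K_s,o(A_t(n)))\leq\frac12\left(1-\frac1\Lambda\right),\quad\text{where}\quad\Lambda\coloneqq\max\left\{k-1,\ k-\frac{2(r+1)}{a_t+1}\right\}.
\]
Equality holds if $r\geq(a_t-1)/2$. For large $t$, this covers more than $65\%$ of the residues $r$.
\end{theorem}

If the logarithmic factor is dropped from the independence number, then the method also applies to $t=3$.

\begin{theorem}\label{nolog}
For $t\geq3$, the upper bound of Theorem~\ref{upper} holds for $\rho\tau(K_s,o(n^{1/(t-1)}))$ with $a'_t$ in place of $a_t$. In particular,
\[
\rho\tau(K_6,o(\sqrt n))\leq\frac5{31}<\frac16\quad\text{and}\quad\rho\tau(K_9,o(\sqrt n))\leq\frac{31}{104}<\frac3{10}.
\]
\end{theorem}

Our construction has independence number well below $\Q(4,n)$.

\begin{theorem}\label{lower}
For every $k\geq2$ and $0<\epsilon<1/2$,
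\[
\rho\tau\left(K_{4k},\,n^{1/3}e^{-(\log n)^{1/2-\epsilon}}\right)\geq\frac12\cdot\frac{3k-5}{3k-2}.
\]
\end{theorem}

\noindent\textbf{Remark.} Since $\Q(4,n)=\Theta(A_4(n))$, Theorem~\ref{main} is the case $t=4$, $r=0$, $k\in\{2,3\}$ of Theorems~\ref{upper} and~\ref{lower}. We do not determine the two densities exactly.

\medskip
\noindent$\bullet$ \textit{Theorem~\ref{upper}:} For $t\geq5$ it is open whether $\Q(t,n)=\Theta(A_t(n))$, so our hypothesis may be slightly stronger than $\alpha(G)=o(\Q(t,n))$.

\medskip
\noindent$\bullet$ \textit{Theorem~\ref{nolog}:} This does not decide the conjectures of~\cite{BCMM} for $K_6$ and $K_9$, which concern independence number $o(\sqrt{n\log n})$.

\medskip
\noindent$\bullet$ \textit{Theorem~\ref{lower}:} The exponent $1/2$ is best possible for $K_8$. Together with Sudakov's result above, the theorem shows that the density of $K_8$ drops to zero at $n^{1/3}e^{-(\log n)^{1/2+o(1)}}$.

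\section{Preliminaries}

\subsection{Definitions and Notation}

We write $e(S)$ for the number of edges spanned by a vertex set $S$, and $\R(t,m)$ for the Ramsey number of $K_t$ versus an independent set of size $m$. Roundings are omitted when they do not matter.

For an integer $\ell\geq1$, a vertex set is \emph{$\ell$-sparse} if it induces a graph of maximum degree less than $\ell$. Suppose that every $\ell$-sparse set of $G$ has at most $b$ vertices. A maximum cut splits a $2\ell$-sparse set into two $\ell$-sparse sets, so every set of more than $2b$ vertices induces a graph with a vertex of degree at least $2\ell$. Removing such vertices one at a time, we get
\begin{equation}\label{turan}
e(S)\geq2\ell(|S|-2b)\qquad\text{for all }S\subseteq V(G).
\end{equation}

Two points of the projective space $\PG(d,q)$ are \emph{orthogonal} if their dot product is zero. The points orthogonal to a given point form a hyperplane. Two distinct points have exactly one common orthogonal point if $d=2$, and a line of them if $d=3$.

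\subsection{Tools}

The first tool was conjectured by Ajtai, Erd\H os, Koml\'os and Szemer\'edi. It was proved in~\cite{OpenAI} and strengthened in~\cite{DDMNS}.

\begin{theorem}[\cite{OpenAI}, \cite{DDMNS}]\label{aeks}
For every $s$ there is $c_s>0$ such that, for all $m\geq3$, every $K_s$-free graph on $N$ vertices with maximum degree at most $m$ has an independent set of size at least $c_sN(\log m)/m$.
\end{theorem}

\begin{theorem}[\cite{AKS}, \cite{Chen}, \cite{Bradac}]\label{ramsey}
We have $\R(4,m)=\Theta(m^3/\log^2m)$, and $\R(t,m)=m^{t-1+o(1)}$ for every fixed $t\geq3$.
\end{theorem}

The proofs of Theorems~\ref{nolog} and~\ref{lower} need neither of these two results. We also use Szemer\'edi's Regularity Lemma~\cite{Reg} in its standard form, and the following version of the dependent random choice lemmas in~\cite{KKL,BCMM}.

\begin{lemma}\label{drc}
For all $q,t\geq1$ and $\gamma,c\in(0,1)$ there is $c'>0$ such that the following holds. If $Z$ is large and each vertex of $Z$ has at least $\gamma|Z_i|$ neighbors in $Z_i$ for each $i\in[q]$, then there is $S\subseteq Z$ with $|S|\geq|Z|^{1-c}-1$ in which any $t$ vertices have at least $c'|Z_i|$ common neighbors in every $Z_i$.
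\end{lemma}

\begin{proof}
Pick $h=\lfloor c\log|Z|/(q\log(1/\gamma))\rfloor$ random vertices from each $Z_i$, with repetition. Their common neighborhood in $Z$ has expected size at least $\gamma^{qh}|Z|\geq|Z|^{1-c}$. The expected number of $t$-sets in it that violate the conclusion is at most $|Z|^t(c')^h\leq1$, if $c'$ is small. Delete one vertex from each of them.
\end{proof}

\subsection{A Weighted Tur\'an-type Result}

Let $(t+2)/2\leq a\leq t$, and let the pairs of $[q]$ have weights $w_{ij}\in[0,1]$. The weights will measure missing edges. Accordingly, a pair is \emph{light} if $w_{ij}\geq1/a$, \emph{medium} if $1/t\leq w_{ij}<1/a$, and \emph{heavy} otherwise. A set $I\subseteq[q]$ is \emph{embeddable} if it can be ordered so that each element forms no light pair, and at most one medium pair, with the later elements.

\begin{lemma}\label{weighted}
If the largest embeddable set has size $h$, then
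\[
\Phi\coloneqq\max_{y\in[0,\infty)^q}\Bigl(2\sum_iy_i-\sum_iy_i^2-2\sum_{i<j}w_{ij}y_iy_j\Bigr)\leq q-\frac{2(q-h)}{a+1}.
\]
\end{lemma}

\begin{proof}
We use induction on $q$. Always $\Phi\leq q$, so suppose $h<q$. It suffices to find an element whose deletion decreases $\Phi$ by at most $\frac{a-1}{a+1}$.

Since $[q]$ cannot be ordered greedily, there is a nonempty $J\subseteq[q]$ in which every element lies in a light pair or in two medium pairs. Let $y$ be optimal, and let $v\in J$ have the least $y_v$. If $y_v=0$, delete $v$. Otherwise the partial derivatives vanish at all coordinates in $J$, and in particular $y_v+\sum_{u\neq v}w_{uv}y_u=1$.

Suppose that $w\coloneqq w_{uv}\geq1/a$ for some $u\in J$. Then $y_v\leq1/(1+w)$. Replacing $y_v$ by $0$ and $y_u$ by $y_u+wy_v$ decreases the objective by $(1-w^2)y_v^2\leq\frac{1-w}{1+w}\leq\frac{a-1}{a+1}$. In the remaining case $v$ lies in two medium pairs of $J$, so $y_v\leq t/(t+2)$. Replacing $y_v$ by $0$ then decreases the objective by $y_v^2\leq\frac t{t+4}\leq\frac{a-1}{a+1}$.
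\end{proof}

\subsection{Proof Idea of the Main Results}

Consider a regular pair $(V_1,V_2)$ of density $3/4$, and let $S_v$ be the set of non-neighbors in $V_2$ of $v\in V_1$. If no $K_4$ in $V_1$ has a large common neighborhood, then $S_u$ and $S_v$ are almost disjoint for all but a few edges $uv$. Moreover, $S_u$ and $S_w$ are positively correlated for a typical path $uvw$. We cut $V_1$ into sparse pieces, each lying in the neighborhood of a vertex $u$. If few vertices $w$ are correlated with each such $u$, then a random union of pieces contains a sparse set that is too large. If many are, then a short list of sets $S_u$ accounts for the correlation, and the induction hypothesis can be applied inside every set on the list. This also leads to a contradiction.

For the lower bound, we build a $K_5$-free graph whose vertices carry unit vectors, so that every $K_4$ contains two almost antipodal vectors. We start from the $K_4$-free graph of Chen~\cite[Section 2]{Chen}. The binary tree, the labels, the marks and the counting of hits are his, and Lemma~\ref{link} and properties (P2) and (P4) below adapt his analysis. We take more vertices than his construction allows, which creates large independent sets of a special form. We destroy these with a new layer of antipodal edges in the middle of the tree. Random rotations and a final deletion step keep the graph $K_5$-free.

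\section{Proofs of the Main Results}

\subsection{Cliques with a large common neighborhood}

\begin{lemma}\label{key}
Let $t_0\in\{2,3\}$, $t\geq t_0$ and $p\coloneqq t-t_0$. Put $a\coloneqq a_t$ if $t_0=3$, and $a\coloneqq a'_t$ if $t_0=2$. For every $0<\sigma<1/a$ there are $C,\kappa>0$ with the following property.

Let $1\leq\ell\leq b$, and let $G$ be a graph on $N\geq Cb^{p+1}/\ell^p$ vertices whose $\ell$-sparse sets have size at most $b$. If $t_0=3$, assume also that $\alpha(G)<\ell$. Let $S_v$, $v\in V(G)$, be events in a probability space $(B,\mu)$ with $\mu(S_v)\leq\sigma$. Then some copy $K$ of $K_t$ in $G$ satisfies $\mu\bigl(\bigcup_{v\in K}S_v\bigr)\leq1-\kappa$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=t_0$ take $C=2$. Then $G$ has a vertex of degree at least $\ell$, and hence a copy of $K_{t_0}$. We may take $\kappa=1-t_0\sigma$.

Let $t>t_0$, and let $a^-$ be the term preceding $a$ in its sequence. By continuity, there are $1\leq j\leq p$ and $0<\beta<1/a^-$ with
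\begin{equation}\label{choice}
\frac1\sigma>\frac1\beta+1-\phi_j(\beta).
\end{equation}
Let $C',\kappa'$ be the constants for $t-1$ and $\beta$. Take $\eta>0$ small, $\kappa\coloneqq\eta\kappa'$ and $C$ large, and suppose that $G$ is a counterexample. After replacing $B$ by $B\times[0,1]$ and enlarging the events, we may assume that $\mu(S_v)=\sigma$ for all $v$. Below, \emph{sparse} always means $\ell$-sparse in $G$.

An ordered pair of vertices $(x,y)$ is \emph{good} for an event $Y$ if
\[
\mu\bigl((Y\setminus S_x)\cap S_y\bigr)\geq\beta\mu(Y\setminus S_x)-\eta,
\]
and \emph{bad} for $Y$ otherwise.

\begin{claim}\label{fewbad}
Let $W$ be a set of neighbors $y$ of a vertex $x$ such that $(x,y)$ is bad for a fixed $Y$. If $c\geq\ell$ and the sparse subsets of $W$ have size at most $c$, then $|W|\leq C'c^p/\ell^{p-1}$.
\end{claim}

\begin{proof}
If $W\neq\emptyset$, then $\mu(Y\setminus S_x)>\eta$ and $\mu(S_y\mid Y\setminus S_x)<\beta$ for all $y\in W$. If $W$ were larger than claimed, induction would give a $K_{t-1}$ in $W$ whose events miss a $\kappa'$-fraction of $Y\setminus S_x$. Adding $x$ would give the required $K_t$.
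\end{proof}

A \emph{chain} of length $i$ for a vertex $w$ is a sequence of pairs of vertices $(u_1,v_1),\dots,(u_i,v_i)$ with the following property. Put
\[
Y_0\coloneqq B,\qquad X_h\coloneqq Y_{h-1}\cap S_{u_h},\qquad Y_h\coloneqq Y_{h-1}\setminus S_{u_h}.
\]
Then for each $h\leq i$, the pair $(v_h,u_h)$ is good for $B$ and for $Y_{h-1}$, and $(v_h,w)$ is good for $X_h$.

\begin{claim}\label{longchain}
If $w$ has a chain of length $j$, then there is no vertex $x$ such that $(x,w)$ is good for $Y_j$ and $(w,x)$ is good for $X\coloneqq B\setminus Y_j$.
\end{claim}

\begin{proof}
Suppose that $x$ exists. We suppress additive errors $O_j(\eta)$ throughout this proof. Put $\omega\coloneqq\sigma-\beta(1-\sigma)$, $\lambda\coloneqq1-(1-\beta)^j$ and
\[
f_y(D)\coloneqq\mu(D\cap S_y)-\frac\beta{1+\beta}\,\mu(D).
\]
If $(y,y')$ is good for $D$, then $f_{y'}(D)+\beta f_y(D)\geq0$. The two assumptions on $x$ therefore give
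\begin{equation}\label{surplus}
\omega=f_w(B)+\beta f_x(B)\geq f_w(X)+\beta f_x(X)\geq(1-\beta^2)f_w(X).
\end{equation}

Let $\omega_h\coloneqq\mu(X_h\cap S_{v_h})$. Since $(v_h,u_h)$ is good for $B$, we have $\omega_h\leq\mu(S_{u_h}\cap S_{v_h})\leq\omega$. Since it is good for $Y_{h-1}$, we have $\mu(X_h)-\omega_h\geq\beta(\mu(Y_{h-1})-\sigma)$, that is,
\[
\mu(Y_h)-\sigma\leq(1-\beta)(\mu(Y_{h-1})-\sigma)-\omega_h.
\]
Iterating, we get $\mu(X)\geq\lambda(1-\sigma)+\sum_h(1-\beta)^{j-h}\omega_h$. Finally, $\mu(X_h\cap S_w)\geq\beta(\mu(X_h)-\omega_h)$, because $(v_h,w)$ is good for $X_h$. The sets $X_h$ partition $X$, so
\begin{align*}
\frac{1+\beta}\beta f_w(X)&\geq\beta\mu(X)-(1+\beta)\sum_h\omega_h\\
&\geq\beta\lambda(1-\sigma)-\sum_h\bigl(1+\beta-\beta(1-\beta)^{j-h}\bigr)\omega_h\ \geq\ \lambda\sigma-j(1+\beta)\omega.
\end{align*}
Substituting this in~\eqref{surplus} and solving for $\omega$ gives $\omega\geq\beta\sigma\phi_j(\beta)$. After division by $\beta\sigma$ this reads $1/\beta+1-1/\sigma\geq\phi_j(\beta)$, which contradicts~\eqref{choice} if $\eta$ is small.
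\end{proof}

We now partition $V(G)$ into sparse \emph{pieces} by an algorithm. It maintains the set $U$ of vertices not yet in a piece, a spanning subgraph $G'$ of $G$, a list $\mathcal F$ of vertices, and for each vertex a chain of length at most $j$ whose entries $u_h$ are on the list. A \emph{test} is an event in the Boolean algebra generated by at most $j$ of the events $S_u$, $u\in\mathcal F$. To \emph{clean} means to delete from $G'$ every edge inside $U$ that is bad, in either direction, for some test.

We start with $U=V(G)$, $G'=G$, the empty list and empty chains, and we clean. While $G'[U]$ has a vertex of degree at least $\ell$, we perform the following round. Choose $u\in U$ and a sparse set $P\subseteq N_{G'}(u)\cap U$ with $c\coloneqq|P|$ as large as possible. Then $\ell\leq c\leq b$, and $c$ does not increase from round to round. Let $Z$ be the set of $w\in U$ whose current chain has length less than $j$ and can be extended by a pair of the form $(u,v)$.
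\begin{itemize}
\item[(a)] If $|Z|>cN/(24b)$, then extend the chains of all $w\in Z$ in this way, append $u$ to $\mathcal F$, and clean.
\item[(b)] Otherwise, declare $P$ a piece and put $Z_P\coloneqq Z$. Delete from $G'$ every edge $vw$ with $v\in P$ and $w\in U$ such that the chain of $w$ has some length $i<j$ and $(v,w)$ is bad for $Y_i\cap S_u$, where $Y_i$ comes from the chain of $w$. Then remove $P$ from $U$.
\end{itemize}
Each round extends a chain or shrinks $U$, so the algorithm stops. At the end we delete the remaining edges of $G'[U]$, and make each vertex of $U$ a piece $P$ with $Z_P\coloneqq\emptyset$.

\begin{claim}\label{deleted}
At most $C_1Nb^p/\ell^{p-1}$ edges are deleted, where $C_1$ does not depend on $C$.
\end{claim}

\begin{proof}
The first cleaning deletes at most $C'Nb^p/\ell^{p-1}$ edges by Claim~\ref{fewbad}, and the last step deletes at most $N\ell\leq Nb^p/\ell^{p-1}$.

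Let $c_1\geq c_2\geq\cdots$ be the values of $c$ in the rounds of type (a). There are at most $jN$ extensions in total, so $\sum_ic_i\leq24jb$, and hence $ic_i\leq24jb$. The $i$-th of these rounds creates at most $2^{2^j}i^{j-1}$ tests. By Claim~\ref{fewbad} and the maximality of $c_i$, each test costs at most $C'Nc_i^p/\ell^{p-1}$ edges. Since $j\leq p$,
\[
\sum_ii^{j-1}c_i^p\leq(24jb)^{j-1}b^{p-j}\sum_ic_i\leq(24j)^jb^p.
\]

In a round of type (b) we have $(|\mathcal F|+1)c\leq25jb$, and there are at most $(|\mathcal F|+1)^{j-1}$ different events $Y_i\cap S_u$. So at most $C'(25j)^{j-1}b^p/\ell^{p-1}$ edges are deleted for each $v\in P$. As the pieces are disjoint, the claim follows.
\end{proof}

\begin{claim}\label{cross}
If an edge $vw$ is never deleted, $v$ lies in a piece $P$, and $w$ lies in a later piece, then $w\in Z_P$.
\end{claim}

\begin{proof}
The piece $P$ comes from a round of type (b), with some vertex $u$. At the start of that round, $uv$ and $vw$ are edges of $G'[U]$, so they are good in both directions for every test. By Claim~\ref{longchain} with $x=v$, the chain of $w$ has length $i<j$. The pair $(v,u)$ is good for the tests $B$ and $Y_i$. The pair $(v,w)$ is good for $Y_i\cap S_u$, since $vw$ survives the round. Thus $(u,v)$ extends the chain of $w$.
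\end{proof}

Select each piece independently with probability $\pi\coloneqq12b/N$. Let $S$ be the union of the selected pieces, after removing every vertex $w$ that lies in $Z_P$ for some selected piece $P$ not containing $w$. Since $\sum_P|Z_P|\leq N^2/(24b)$, we have
\[
\E|S|\geq\pi N-\pi^2\sum_P|Z_P|\geq6b.
\]
Hence $\E\,e(S)\geq8b\ell$ by~\eqref{turan}. On the other hand, by Claim~\ref{cross}, each edge of $G[S]$ lies inside a piece or is a deleted edge between two selected pieces. The pieces are sparse, so Claim~\ref{deleted} gives
\[
\E\,e(S)\leq\frac{\pi N\ell}2+\pi^2\cdot\frac{C_1Nb^p}{\ell^{p-1}}\leq6b\ell+\frac{144C_1}C\,b\ell.
\]
For large $C$ this is a contradiction, and Lemma~\ref{key} is proved.
\end{proof}

\subsection{$K_s$-free: Proofs of Theorems~\ref{upper} and~\ref{nolog}}

Let $0<1/n\ll\delta\ll1/M'\ll\epsilon\ll\gamma\ll1/s$. For Theorem~\ref{upper} put $m\coloneqq\delta A_t(n)$ and $a\coloneqq a_t$. For Theorem~\ref{nolog} put $m\coloneqq\delta n^{1/(t-1)}$ and $a\coloneqq a'_t$. Let $G$ be a $K_s$-free graph on $n$ vertices with $\alpha(G)\leq m$.

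In the first case we use Lemma~\ref{key} with $t_0=3$, $\ell=m+1$ and $b=m^2/(c_s\log m)$, which bounds the $\ell$-sparse sets by Theorem~\ref{aeks}. In the second case we use $t_0=2$, $\ell=1$ and $b=m$. In both cases $b^{p+1}/\ell^p=O_s(\delta^{t-1}n)$, so the lemma applies to every set of at least $\sqrt\delta\,n$ vertices.

Take an $\epsilon$-regular equipartition $V_1\cup\dots\cup V_M$ with $1/\epsilon\leq M\leq M'$. Let $R$ be the cluster graph of the $\epsilon$-regular pairs whose density $d_{ij}$ is at least $2\gamma$. Give its edges the weights $w_{ij}\coloneqq1-d_{ij}+2\gamma$.

\begin{claim}\label{embed}
If a clique of $R$ with $q\leq s$ vertices contains an embeddable set $I$, then $G$ contains a clique of size $(t-1)q+|I|$.
\end{claim}

\begin{proof}
We process first the clusters of the clique outside $I$, and then those in $I$ in the order given by the definition. In each unprocessed cluster $V_i$ we keep a set $V_i'$ of common neighbors of the vertices chosen so far. It satisfies $|V_i'|\geq c|V_i|$, where $c>0$ depends only on $s$, $t$ and $\gamma$.

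To process $V_i$, discard the vertices of $V_i'$ that have fewer than $(d_{ij}-\epsilon)|V_j'|$ neighbors in some later $V_j'$. By regularity, at least half of $V_i'$ remains. If $i\notin I$, then Lemma~\ref{drc} gives a subset of size $\Omega(n^{1-1/t})$ in which any $t-1$ vertices have a constant fraction of each later $V_j'$ as common neighbors. This subset contains a $K_{t-1}$, since $\R(t-1,m+1)=O(m^{t-2})=o(n^{1-1/t})$.

Suppose that $i\in I$. If $ij$ is a medium pair for a later $j$, let $B\coloneqq V_j'$ with the uniform measure, and let $S_v$ be the set of non-neighbors of $v$ in $B$. If there is no such $j$, let all $S_v$ be empty. Lemma~\ref{key} with $\sigma=1/a-\gamma$ gives a $K_t$, which has at least $\kappa|V_j'|$ common neighbors in $V_j'$ if $j$ exists. Every other later $j'$ forms a heavy pair with $i$. Each vertex of the $K_t$ then misses at most a $(1/t-\gamma)$-fraction of $V'_{j'}$, so at least $t\gamma|V'_{j'}|$ common neighbors remain.
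\end{proof}

In particular, $R$ is $K_s$-free. Maximize $2\sum_{ij\in E(R)}d_{ij}x_ix_j$ over all probability vectors $x$. By the argument of Motzkin and Straus~\cite{MS}, used for such problems in~\cite{BBL}, some maximizer $x$ is supported on a clique of $R$. Let $q$ be the size of this clique, and let $h$ and $\Phi$ be as in Lemma~\ref{weighted}. Put $\Psi\coloneqq\sum_ix_i^2+2\sum_{i<j}w_{ij}x_ix_j$. The maximum is at most $1+2\gamma-\Psi$, and the vector $y=x/\Psi$ shows that $\Phi\geq1/\Psi$. At most $2\gamma n^2$ edges of $G$ lie outside the pairs of $R$, so comparing with the uniform vector gives
\[
e(G)\leq\frac12\left(1-\frac1\Phi\right)n^2+3\gamma n^2.
\]
If $q\leq k-1$, then $\Phi\leq k-1$. Suppose that $q\geq k$. By Claim~\ref{embed} we have $(t-1)q+h\leq kt-r-1$, that is, $q-h\geq t(q-k)+r+1$. As $2t\geq a+1$, Lemma~\ref{weighted} gives $\Phi\leq k-2(r+1)/(a+1)$. This proves the upper bounds.

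If $r\geq(a_t-1)/2$, then $\Lambda=k-1$. The join of $k-1$ equally large $K_{t+1}$-free graphs is $K_s$-free, and by Theorem~\ref{ramsey} its independence number can be $n^{1/t+o(1)}=o(A_t(n))$. This gives the equality in Theorem~\ref{upper}.\qed

\subsection{$K_{4k}$-free: Proof of Theorem~\ref{lower}}

Fix $0<\epsilon<1/2$. For a large integer $L$, put $D\coloneqq\lfloor L^{1-\epsilon}\rfloor$ and $\theta\coloneqq L^{-1/4+\epsilon/8}$. Call unit vectors $x,x'\in\mathbb R^D$ \emph{opposite} if $\|x+x'\|\leq\theta$. No three vectors are pairwise opposite. For an orthogonal matrix $O$, call $(x,y)$ \emph{$O$-positive} if $\langle x,Oy\rangle>\theta^2/4$. We use the two observations behind the Bollob\'as-Erd\H os graph.
\begin{itemize}
\item[(B1)] If $x,x'$ are opposite and $y,y'$ are opposite, then some pair in $\{x,x'\}\times\{y,y'\}$ is not $O$-positive, because $\langle x+x',O(y+y')\rangle\leq\theta^2$.
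\item[(B2)] For a uniformly random $O$, a fixed pair is $O$-positive with probability $1/2-O(\theta^2\sqrt D)=1/2-o(1)$.
\end{itemize}

\begin{proposition}\label{half}
There is a $K_5$-free graph $G$ on $n=2^L$ vertices, with a unit vector $x(v)\in\mathbb R^D$ for each vertex $v$, such that every $K_4$ contains two vertices with opposite vectors and $\alpha(G)=o\bigl(n^{1/3}e^{-L^{1/2-\epsilon}}\bigr)$.
\end{proposition}

To deduce Theorem~\ref{lower} for $n$ vertices, apply the proposition with $L=\lceil\log n\rceil$. Take disjoint copies of induced subgraphs of $G$ on sets $V_1,\dots,V_k$, where $|V_1|=|V_2|=2n/(3k-2)$ and $|V_i|=3n/(3k-2)$ for $i\geq3$. Join $u\in V_1$ to $v\in V_2$ if $(x(u),x(v))$ is $O$-positive, and join all other pairs of classes completely. By (B2), some $O$ gives at least $\bigl(\frac{3k-5}{2(3k-2)}-o(1)\bigr)n^2$ edges. By (B1), a clique has at most $7$ vertices in $V_1\cup V_2$, and hence at most $4k-1$ in total. The independence number is at most $2\alpha(G)$, as required.

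\subsection{$K_5$-free: Proof of Proposition~\ref{half}}

\paragraph{Vectors.} Put $\xi\coloneqq\exp(-L^{1/2-4\epsilon/5})$. Partition the unit sphere into $J_0\leq(17/\theta)^D$ cells of diameter at most $\theta/4$. Let $J$ be a power of two with $2J_0/\xi\leq J\leq4J_0/\xi$, so that $1/\xi\leq J=n^{o(1)}$. Choose unit vectors $x_1,\dots,x_J$ so that a cell of normalized measure $\nu$ contains at most $\lceil\nu J\rceil$ of them. Then
\begin{equation}\label{borsuk}
\text{among any more than $\xi J$ of the vectors $x_i$, two are opposite.}
\end{equation}
Indeed, take a family with no opposite pair, and let $A$ be the union of the cells that meet it. The distance between $A$ and $-A$ is at least $\theta/2$. By concentration of measure on the sphere, $A$ has measure $e^{-\Omega(\theta^2D)}\leq\xi/2$. So the family has at most $\xi J/2+J_0\leq\xi J$ members.

\paragraph{The random graph.} The vertex set is $\{0,1\}^L$. The first $4\log J$ coordinates are \emph{upper}, the next $\log J$ are \emph{middle}, and the rest are \emph{lower}. Fixing the upper coordinates defines a \emph{group}, and fixing the middle ones as well defines a \emph{block}. There are $J^4$ groups, each with $J$ blocks of size $b\coloneqq n/J^5$. In each group, the vertices of the $i$-th block get the vector $x_i$. For $u\neq v$, let $l(u,v)$ be the first coordinate in which they differ. The pair $uv$ is upper, middle or lower according to the type of $l(u,v)$.

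Choose powers of two with
\[
q_1=\Theta\bigl((\xi n)^{1/3}\bigr),\qquad q_2=\Theta(b^{1/3}),\qquad q_0=\Theta\left(\frac{\xi b}{q_1^2L^{10}}\right),
\]
and put $T_i\coloneqq q_iL^{10}$ and $\zeta\coloneqq1/(1000L)$. Each $q_i$ is $n^{1/3+o(1)}$, and $Jq_2=O(\xi^{1/3}q_1)$.

The \emph{levels} are the upper and lower coordinates, together with an extra level $0$. At each level $i$, each vertex $v$ receives a uniformly random \emph{label} $z_i(v)$. It is a point of $\PG(2,q_1)$ if $i$ is upper, of $\PG(2,q_2)$ if $i$ is lower, and of $\PG(3,q_0)$ if $i=0$. The vertex then \emph{marks} each point orthogonal to $z_i(v)$ with probability $\zeta$. Two vertices are \emph{linked} at level $i$ if each marks the label of the other. For each two groups $g<g'$ we also take a uniformly random orthogonal matrix $O_{gg'}$. All these choices are independent.

For an upper or lower level $i<l(u,v)$, define the number of \emph{hits}
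\[
h_i(u,v)\coloneqq\begin{cases}
2&\text{if }z_i(u)=z_i(v),\\
1&\text{if }z_i(u)\neq z_i(v)\text{ and both $u,v$ mark the common orthogonal point},\\
0&\text{otherwise.}
\end{cases}
\]
Let $h(u,v)$ be the sum of $h_i(u,v)$ over these levels. A pair $uv$ is \emph{available} in the following cases:
\begin{itemize}
\item it is upper, $h(u,v)\leq1$, and $(x(u),x(v))$ is $O_{gg'}$-positive, where $u\in g$, $v\in g'$ and $g<g'$;
\item it is middle, $h(u,v)\leq2$, and $x(u),x(v)$ are opposite;
\item it is lower, $h(u,v)\leq1$, and $z_0(u)\neq z_0(v)$.
\end{itemize}
The edges of the graph $G_0$ are the available upper and lower pairs $uv$ that are linked at level $l(u,v)$, and the available middle pairs that are linked at level $0$.

\paragraph{Cliques.} We say that two lower edges \emph{conflict} if
\begin{itemize}
\item[(C1)] they lie in a common triangle whose three labels at level $0$ are collinear; or
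\item[(C2)] they lie in different blocks, the labels at level $0$ of one edge are orthogonal to those of the other, and at some upper level the four labels are collinear.
\end{itemize}

\begin{claim}\label{cliques}
Every $K_4$ in $G_0$ contains a middle edge, and every $K_5$ contains two conflicting edges.
\end{claim}

\begin{proof}
Let $u,v$ belong to a clique $K$, and let $i<l(u,v)$ be an upper or lower level. Put $K^i\coloneqq\{w\in K\setminus\{u\}:l(w,u)=i\}$. If $K^i$ spans no middle edge, then
\begin{equation}\label{hits}
h_i(u,v)\geq\min\{|K^i|,2\}.
\end{equation}
Indeed, $u$ and $v$ both mark $z_i(w)$ for each $w\in K^i$. If $z_i(u)\neq z_i(v)$, then all these labels coincide. Two vertices of $K^i$ would then have two hits, which is allowed only for middle edges.

Suppose that $K$ is a $K_4$ without a middle edge, and choose $u,v\in K$ with $l(u,v)$ maximal. The other two vertices first differ from $u$ at smaller levels, so~\eqref{hits} gives $h(u,v)\geq2$. This is a contradiction.

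Now let $K$ be a $K_5$. It has a middle edge inside some group $g$, and by (B1) it has none inside any other group. For upper $i$ and $u\in K\cap g$, the clique $K^i\cup\{u\}$ has no middle edge, so $|K^i|\leq2$. Hence~\eqref{hits} gives $|K\setminus g|\leq h(u,v)\leq2$ for all distinct $u,v\in K\cap g$. The set $K\cap g$ meets exactly two blocks, since no three vectors are pairwise opposite. As $|K\cap g|\geq3$, it contains a lower edge, and so $|K\setminus g|\leq1$. The part of $K$ in either block, together with $K\setminus g$, has no middle edge and thus has at most three vertices. Two cases remain.

If $K\subseteq g$, then $K$ has an edge in one block and a triangle in the other. The two ends of the edge have distinct labels at level $0$. So the labels of the triangle lie on a line, and (C1) holds. Otherwise $K$ has an edge in each block and one vertex $w\notin g$. At the level where $w$ leaves $g$, the other four labels are orthogonal to that of $w$, and (C2) holds.
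\end{proof}

\paragraph{Typical properties.} The next lemma is a variant of~\cite[Lemma 2.1]{Chen}.

\begin{lemma}\label{link}
Fix a level, with labels in $\PG(d,q)$. Let $U,V$ be disjoint sets of size $T$, where $qL^{10}\leq T\leq qL^{11}$, and let $A\subseteq U\times V$ be a fixed set of at least $T^2/10$ pairs. The probability that no pair of $A$ is linked at this level is at most $q^{-T/200}$.
\end{lemma}

\begin{proof}
At least $T/20$ vertices $v\in V$ have at least $T/20$ partners in $A$. Fix such a $v$, and reveal the labels and marks of its partners one by one. Give a point $y$ the weight $(1-\zeta)^{k_y}$, where $k_y$ is the number of distinct labels of the revealed partners that mark $y$. The average weight $W$ is the conditional probability that $v$ is linked to none of these partners.

Suppose that $W\geq q^{-1/2}$. For two distinct points, the events that the next partner marks them are negatively correlated, as are the events that a random hyperplane contains them. So the total weight that it marks has variance at most its mean, and the mean is at least $\zeta qW\geq\zeta\sqrt q$. By Chebyshev's inequality, except with probability $4/(\zeta\sqrt q)+T/q^2\leq q^{-1/3}$, the next partner has a new label and marks at least half the expected weight. In that case $W$ is multiplied by at most $1-\zeta^2/(4q)$.

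After $T/40$ such steps we would have $W<q^{-1/2}$. So the final $W$ is at least $q^{-1/2}$ only if at least $T/40$ steps fail, which has probability at most $2^Tq^{-T/120}$. Given all labels and marks in $U$, the vertices of $V$ behave independently. The probability in question is therefore at most $T2^Tq^{-T/120}+q^{-T/40}\leq q^{-T/200}$.
\end{proof}

A \emph{flat} is a set of vertices defined by choosing some upper or lower levels and requiring, at each of them, that the label lie on a given line or equal a given point. Its \emph{codimension} is the number of lines plus twice the number of points. It is \emph{upper} if it uses only upper levels. A pair of sets $(U,V)$ is \emph{rich} if at least a tenth of the pairs in $U\times V$ are available.

A \emph{$0$-tree} of width $T$ is a set of $T$ vertices. A \emph{$(k+1)$-tree} of width $T$ is a union of two $k$-trees $U,V$ of width $T$ such that, for some $i$, all vertices of $U\cup V$ agree before coordinate $i$, and coordinate $i$ is $0$ on $U$ and $1$ on $V$. Its \emph{splits} are the pair $(U,V)$, at coordinate $i$, and the splits of $U$ and of $V$. Every set of more than $T(L+1)^k$ vertices contains a $k$-tree of width $T$. To see this, fix the coordinates one at a time, always keeping the larger part. At some step the smaller part has more than $T(L+1)^{k-1}$ vertices, and induction applies to both parts. Put $k_0\coloneqq2000$.

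\begin{claim}\label{typical}
With probability $1-o(1)$, the following statements hold.
\begin{itemize}
\item[\rm(P1)] Each block meets each flat of codimension $2$ in $O(q_2)$ vertices. It meets each upper flat of codimension $2$ in $O(b/q_1^2)$ vertices, and each upper flat of codimension $3$ in $O(L)$ vertices. Each label at level $0$ is used at most $n^{o(1)}$ times.
\item[\rm(P2)] Let $U,V$ be disjoint sets of the same size $T$, and let $k\in\{2,3\}$. At most
\[
T^2/50+(2L^3)^k\,T\max_F|V\cap F|
\]
pairs of $U\times V$ have $h(u,v)\geq k$, where $F$ ranges over the flats of codimension $k$. If $U\times V$ contains no lower pair, then only upper flats are needed.
\item[\rm(P3)] Let $U,V$ be sets of the same size $T$. If no group meets both, and each group contains at most $T/L^5$ of their vertices, then at least $T^2/5$ pairs of $U\times V$ satisfy the positivity condition for upper pairs.
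\item[\rm(P4)] Consider a $k_0$-tree of width $T_1$ with only upper splits, or of width $T_2$ with only lower splits. If all its splits are rich, then it spans an edge.
\item[\rm(P5)] Let $U,V$ be sets of size $T_0$ that lie in two blocks of one group and in a common upper flat of codimension $2$. If $(U,V)$ is rich, then there is an edge between $U$ and $V$.
\item[\rm(P6)] Each edge conflicts with $O(L)$ others.
\end{itemize}
\end{claim}

\begin{proof}
(P1) There are $n^{O(1)}$ binomial variables to control. Their means are $O(b/q_2^2)$, $O(b/q_1^2)$, $O(b/q_1^3)=O(1)$ and $O(n/q_0^3)=n^{o(1)}$, respectively. Apply Chernoff's bound.

(P2) Condition on the labels, and fix $U$ and $V$. For $u\in U$, call a line through $z_i(u)$ \emph{crowded} if more than $T/L^2$ vertices $v\in V$ have their label $z_i(v)\neq z_i(u)$ on it. Over all levels, $u$ has at most $L^3$ crowded lines. Consider the number of $v\in V$ that have $h_i(u,v)=1$ at some level where the line through the two labels is not crowded. It is bounded by a sum of independent variables in $[0,T/L^2]$, determined by the marks of $u$, with mean at most $\zeta LT=T/1000$. So it exceeds $T/100$ with probability $e^{-\Omega(L^2)}$. These sums are independent for different $u$. A union bound over $T$, $U$ and $V$ shows that there are always at most $T/100$ such exceptional vertices $u$.

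For all other $u$, and all but $T/100$ vertices $v$, every hit of $uv$ comes from a crowded line or from equal labels. If $h(u,v)\geq k$, this places $v$ in one of at most $(2L^3)^k$ flats of codimension $k$, which use only levels below $l(u,v)$.

(P3) Take $L^2$ vertices on each side, all from different groups. By (B2) and Chernoff's bound, at least a quarter of the $L^4$ pairs satisfy the condition, except with probability $e^{-\Omega(L^4)}$. There are at most $n^{2L^2}$ such choices, so this holds for all of them. Now sample $L^2$ vertices from each of $U$ and $V$, with repetition. They lie in different groups with probability $1-O(1/L)$, and (P3) follows by averaging.

(P4) Fix a tree with $N$ vertices, and let $q$ be $q_1$ or $q_2$ as appropriate. Reveal the matrices and level $0$, and then the other levels in increasing order. Whether a split is rich is known before its level is revealed, and different splits at one level use disjoint vertices. The sum of $|U|$ over the splits $(U,V)$ is $k_0N/2$. By Lemma~\ref{link}, the tree violates (P4) with probability at most $q^{-k_0N/400}=q^{-5N}=o(n^{-N})$. There are at most $n^N$ trees.

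(P5) Condition on the upper levels, assuming the bounds of (P1) for upper flats. This determines which middle pairs are available. As $T_0=\Theta(\xi b/q_1^2)$, the number of choices of $(U,V)$ is at most $n^{O(1)}(O(1/\xi))^{2T_0}=q_0^{o(T_0)}$. Apply Lemma~\ref{link} at level $0$.

(P6) Condition on the labels and marks of $u$ and $v$, and suppose that $uv$ is a lower edge. Another vertex $w$ of their block is adjacent to both with probability $O(q_2^{-2})$. Indeed, either two different labels of $w$ must lie on given lines, or one label must be orthogonal to two distinct points. Independently, $z_0(w)$ is on the line through $z_0(u)$ and $z_0(v)$ with probability $O(q_0^{-2})$. So the probability that ten vertices $w$ give triangles as in (C1) is at most $n^{-10/3+o(1)}$.

For (C2), fix also an upper level $i$, and note that $z_i(u)\neq z_i(v)$. Call $w\notin\{u,v\}$ a candidate if $z_i(w)$ is on the line through these two points and $z_0(w)$ is orthogonal to $z_0(u)$ and $z_0(v)$. This has probability $O(q_1^{-1}q_0^{-2})=n^{-1+o(1)}$. Given the other levels, a fixed forest of ten lower pairs lies in $G_0$ with probability $O(q_2^{-10})$. So the candidates span such a forest with probability at most $n^{-10/3+o(1)}$. If they do not, they span $O(1)$ lower edges. A union bound over $u$, $v$ and $i$ finishes the proof.
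\end{proof}

\paragraph{Independent sets.} Fix an outcome that satisfies (P1)--(P6).

\begin{claim}\label{alpha}
We have $\alpha(G_0)\leq m_0\coloneqq T_1(L+1)^{k_0}$.
\end{claim}

\begin{proof}
Let $S$ be independent. First suppose that some block contains more than $T_2(L+1)^{k_0}$ vertices of $S$. These contain a $k_0$-tree of width $T_2$, with only lower splits. By (P1) and (P2), a split with sides of size $T\geq q_2L^{10}$ has at most $T^2/50+O(L^6Tq_2)+Tn^{o(1)}$ unavailable pairs. So every split is rich, contradicting (P4). Hence
\begin{equation}\label{group}
|S\cap g|\leq JT_2(L+1)^{k_0}\leq q_1\qquad\text{for every group }g.
\end{equation}

Next, let $F$ be an upper flat of codimension $2$. Suppose that two blocks of one group have opposite vectors and contain sets $U,V\subseteq S\cap F$ of size $T_0$. By (P1) and (P2), at most $T_0^2/50+O(L^{10}T_0)$ pairs of $U\times V$ have three or more hits. So $(U,V)$ is rich, contradicting (P5). By~\eqref{borsuk}, at most $\xi J$ blocks of each group contain $T_0$ or more vertices of $S\cap F$. With (P1), this gives
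\begin{equation}\label{flat}
|S\cap F|\leq J^4\bigl(JT_0+\xi J\cdot O(b/q_1^2)\bigr)=O(\xi n/q_1^2)=O(q_1).
\end{equation}

Finally, suppose that $|S|>m_0$. Then $S$ contains a $k_0$-tree of width $T_1$, and all its splits are upper by~\eqref{group}. Take a split with sides of size $T\geq q_1L^{10}$. By~\eqref{group} and (P3), at least $T^2/5$ of its pairs satisfy the positivity condition. By~\eqref{flat} and (P2), at most $T^2/50+O(L^6Tq_1)$ of its pairs have two or more hits. So every split is rich, again contradicting (P4).
\end{proof}

\paragraph{Removing the conflicts.} Give the edges of $G_0$ independent uniform values in $[0,1]$. Let $G$ consist of the edges whose value is smaller than that of every edge in conflict with them. By Claim~\ref{cliques}, $G$ is $K_5$-free, and each $K_4$ in $G$ contains two vertices with opposite vectors.

By Claim~\ref{alpha} and Tur\'an's theorem, a set of $N\coloneqq L^5m_0$ vertices spans $\Omega(L^5N)$ edges of $G_0$. By (P6), some $\Omega(L^3N)$ of them have pairwise disjoint closed neighborhoods in the conflict graph. These edges belong to $G$ independently, each with probability $\Omega(1/L)$. So the set is independent in $G$ with probability $e^{-\Omega(L^2N)}=o(n^{-N})$. Hence, for some choice of the values,
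\[
\alpha(G)\leq L^5m_0=(\xi n)^{1/3}L^{O(1)}=o\bigl(n^{1/3}e^{-L^{1/2-\epsilon}}\bigr).
\]
This proves Proposition~\ref{half}, and with it Theorems~\ref{lower} and~\ref{main}.\qed

\section{Concluding Remarks}

The main question left open is the exact value.

\begin{problem}
Is $\rho\tau(K_8,o(\Q(4,n)))=1/8$? Is $\rho\tau(K_{12},o(\Q(4,n)))=2/7$?
\end{problem}

In terms of a single regular pair, the density that forces a $K_8$ is now known to lie between $1/2$ and $99/134$. We do not expect $99/134$ to be optimal. For $t=4$, the count in Claim~\ref{deleted} only allows tests generated by one event $S_u$, and a larger family of tests might give a better constant.

Two other questions remain. For $t=3$, Lemma~\ref{key} improves the threshold $2/3$ only when $\alpha(G)=o(\sqrt n)$, so we do not know whether the bounds $1/6$ and $3/10$ are tight for independence number $o(\sqrt{n\log n})$. For $t\geq5$, we do not know whether $\rho\tau(K_{2t},o(\Q(t,n)))$ is positive. Our construction uses the fact that two labels in a plane have a unique common orthogonal point, and we have no substitute for it in higher dimensions.

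\end{document}
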